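\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,amsthm,dsfont,braket}
\newcommand{\one}{\mathds{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nz}[1]{\|#1\|_{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Quantum-walk revivals with a ramped coin in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that linearly ramping the phase of one coin state makes a drift-free quantum walk revive, for coins and lattices of any dimension, provided that no Bloch eigenstate is orthogonal to the ramped state. With a $d$-level coin and ramp frequency $p/m$, every state returns after $dm$ steps with an error exponentially small in $m$. Every irrational frequency $\alpha$ gives asymptotically perfect revivals. For almost every $\alpha$, including the golden ratio, the error after $dm$ steps is of the order of the distance from $m\alpha$ to the integers. This rate is optimal, and the walker stays exponentially localized forever. The proofs rest on an exact formula for the propagator. For the two-level walk realized by Xue \emph{et al.}, we also determine all exact revivals, complete and incomplete, for every number of steps and all coin parameters.
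\end{abstract}

\maketitle

Quantum walks (QWs) serve as primitives for quantum algorithms and computation and as models of coherent transport~\cite{Kem03,CGW13}. A homogeneous QW typically spreads ballistically, whereas a coin that changes from step to step can hold the walker back~\cite{BNP06}. Xue \emph{et al.}~\cite{Xue15} showed that a two-level coin with a linearly ramped bias can bring the walker back to its starting point. They tabulated parameters that give exact revivals within eight steps and observed four of these cases with single photons. Here we show that ramp-induced revival occurs in every coin and lattice dimension, and we determine when it occurs and how accurate it is.

The closest prior theory is due to Cedzich and Werner~\cite{CW16}, who applied a $2\times2$ trace formula from electric walks~\cite{CRW13} to two-level coins on the line. For rational frequencies they obtained exponentially sharp revivals. For an irrational frequency with partial quotients $a_j$ and convergent denominators $m_j$, their error bound is of order $1/a_{j+1}+1/m_j$. This proves revivals for almost every frequency but says nothing when the $a_j$ are bounded. They conjectured that such frequencies, the golden ratio in particular, give no transport, and they asked about larger coins and lattices.

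More recently, Zhou \emph{et al.}~\cite{ZMZL26} derived golden-ratio revivals for ramped products of $SU(2)$ matrices under an assumption of reducibility. Localization for typical fields~\cite{CW21} and optimal velocity bounds for rational fields~\cite{ACS26} are known for two-level electric walks, which are related but distinct systems. Revivals with larger coins have been obtained by designing special coins~\cite{JN18} or by intervening in the walk~\cite{JPNC22}.

Rather than multiplying transfer matrices, we sort the walker's histories by the number of visits to the ramped coin state. This reduces the evolution to products of one scalar function, whatever the size of the coin. The method is a discrete-time counterpart of the Demkov--Osherov solution for one level swept through many~\cite{DO68}. It answers the question about higher dimensions, needs no reducibility assumption, and proves the no-transport conjecture for the coins that give the exponentially sharp revivals of Ref.~\cite{CW16}. For typical frequencies it also gains a factor $1/m_j$ in the error. All our results are analytical.

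We first describe the walk. The walker moves on $\mathbb Z^s$ and carries a coin with $d\ge2$ levels. Let $W$ be any translation-invariant unitary step of finite range, so that its momentum representation $W(k)$ is a $d\times d$ unitary trigonometric polynomial. We assume no net drift, meaning that $\det W(k)$ does not depend on $k$. This holds for every coined walk whose $d$ displacements sum to zero.

Choose a unit coin state $\ket v$, and put $P=\ket v\!\bra v$ and $Q=\one-P$. For ramp frequency $\alpha$ and phase offset $z$, with $|z|=1$, the evolution over $T$ steps is
\begin{equation}
\begin{gathered}
\U_T(z)=A(q^{T-1}z)\cdots A(qz)A(z),\\
A(z)=(Q+zP)W,\qquad q=e^{2\pi i\alpha}.
\end{gathered}
\end{equation}
Writing $\U_{T+1}(z)$ in two ways gives
\begin{equation}\label{eq:shift}
\U_T(qz)A(z)=A(q^Tz)\,\U_T(z).
\end{equation}

The walk of Ref.~\cite{Xue15} has $s=1$, $d=2$ and evolution $\V(T)=FC(T)\cdots FC(1)$, where
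\begin{equation}\label{eq:xue}
\begin{gathered}
C(t)=R_x(\Omega t)R_y(\theta),\qquad F(k)=e^{-ik\sigma_z},\\
R_x(\phi)=e^{2i\phi\sigma_x},\qquad R_y(\theta)=e^{-2i\theta\sigma_y}.
\end{gathered}
\end{equation}
Up to a global phase, $\V(T)=F\,\U_T(q)F^{-1}$ with $W=R_y(\theta)F$, $\sigma_x\ket v=\ket v$ and $\alpha=2\Omega/\pi$.

We measure the quality of a revival by the operator norm
\begin{equation}
\delta(T):=\max_{|z|=1}\,\min_{|c|=1}\|\U_T(z)-c\one\|.
\end{equation}
A small $\delta(T)$ means that every walker-coin state returns, for every offset. Let $p_x(t)$ be the position distribution of a walker started at the origin. Its total-variation distance from the initial distribution obeys $1-p_0(T)\le\delta(T)^2$.

The walk enters our bounds through the contraction $K(k):=QW(k)$. Denote its eigenvalues by $0,\mu_1,\dots,\mu_{d-1}$ and its spectral radius by $\rho(k)$, and let $\rho:=\max_k\rho(k)$. We have $\rho(k)=1$ exactly when $W(k)$ has a \emph{dark state}, that is, an eigenvector orthogonal to $\ket v$. Indeed, if $QWf=\mu f$ with $|\mu|=1$, then $Qf=f$ and $\|QWf\|=\|Wf\|$, so $Wf=\mu f$. The converse is immediate.

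Finally, let $\nz y$ be the distance from $y$ to the integers. For irrational $\alpha$ put
\[
\beta(\alpha):=\limsup_{n\to\infty}\frac1n\ln\frac1{\nz{n\alpha}}.
\]
This exponent vanishes for almost every $\alpha$ and for every quadratic irrational.

\begin{theorem}\label{thm:main}
(a) If $\alpha=p/m$ in lowest terms, then
\[
\delta(dm)\le2(d-1)\rho^m .
\]

(b) Let $\alpha$ be any irrational, with convergent denominators $m_j$. If $\rho<1$, then $\delta(dm_j)\to0$. If $\rho(k)<1$ for at least one $k$, then for every state $\psi$ and every offset $z$,
\[
\min_{|c|=1}\|\U_{dm_j}(z)\psi-c\psi\|\to0 .
\]

(c) If $\alpha$ is irrational and $\beta(\alpha)<\ln(1/\rho)$, there are constants $C,\gamma>0$ such that
\[
\delta(dm)\le C\nz{m\alpha},\qquad p_x(t)\le Ce^{-2\gamma|x|}
\]
for all $m$, $t$ and $x$, all offsets and all initial coin states.

(d) Conversely, for any $\alpha$, suppose that $\delta(T)<1/d$ for some $T\ge1$. Then $\rho<1$, the time is $T=dm$ for an integer $m$, and $\delta(T)\ge\nz{m\alpha}$.
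\end{theorem}

Thus, at irrational frequency, $\inf_{T\ge1}\delta(T)=0$ if and only if there is no dark state. Under the hypothesis of (c), parts (c) and (d) locate all good revivals and fix their error up to a constant factor.

The hypotheses are not restrictive. Consider a coined walk with $\ket v$ one of the direction states. Since $W(0)$ is the coin, the weaker hypothesis in (b) holds for almost every coin. If the coin permutes the directions cyclically, then $K(k)$ is nilpotent and $\rho=0$. By continuity, $\rho<1$ holds on a nonempty open set of coins for every $d$ and $s$.

For the walk~(\ref{eq:xue}) there is a single eigenvalue $\mu_1=\cos2\theta\cos k+i\sin2\theta\sin k$, so
\begin{equation}
\rho=\max\{|\cos2\theta|,|\sin2\theta|\},
\end{equation}
and $\rho(k)<1$ for all but finitely many $k$ in a period. By (b), $p_0(2m_j)\to1$ for \emph{every} $\theta$ and every irrational $\Omega/\pi$. In particular, the P\'olya number $1-\prod_{t\ge1}(1-p_0(t))$~\cite{SJK08} equals one. Part (c) applies whenever $\theta\notin\frac\pi4\mathbb Z$ and $\beta=0$, which includes the Hadamard coin at the golden ratio simulated in Ref.~\cite{CW16}.

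This walk also has exact revivals, which we classify completely.

\begin{theorem}\label{thm:exact}
Start the walk~(\ref{eq:xue}) at the origin in any pure coin state, and let $T\ge1$. Then $p_0(T)=1$ if and only if $2\Omega/\pi=p/m$ is rational, in lowest terms, and $(\theta,m,T)$ belongs to a row of Table~\ref{tab:exact}. In that case $\V(T)$ acts on the coin alone, as the operator in the last column.
\end{theorem}

\begin{table}[htbp]
\begin{tabular}{|c|c|c||c|}
\hline
$\theta\bmod\pi/2$ & $m$ & $T\bmod 2m$ & $\V(T)$\\
\hline\hline
$0$ & even & $0$ & $\pm\one$\\ \hline
$0$ & even & $m-2$ & $\pm R_x(\Omega+\pi/4)$\\ \hline
$\pi/4$ & any & $0$ & $\pm\one$\\ \hline
$\pi/4$ & any & $-2$ & $\pm R_x(-\Omega)$\\ \hline
\end{tabular}
\caption{All exact revivals of the walk~(\ref{eq:xue}), with $2\Omega/\pi=p/m$ in lowest terms. The revival is complete when $\V(T)=\pm\one$.}
\label{tab:exact}
\end{table}

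For $T\le8$ this recovers Table~I of Ref.~\cite{Xue15} and adds one case, the complete revival at $T=4$ with $\theta=\Omega=\pi/4$. For $T=8$, $\theta=\pi/4$ and $\Omega=\pi/10$, the last row maps the coin state $(1,i)/\sqrt2$ to $(0.988,0.156i)$ up to sign, as predicted there. The first and third rows also follow from the trace formula of Ref.~\cite{CW16}. (The appendix of that paper admits $\theta=0$ with $m$ odd as well. The example $\Omega=\pi/2$, for which $C(t)=\pm\one$, shows that this case must be excluded.)

We now prove Theorem~\ref{thm:main}, beginning with rational frequencies. We work at fixed $k$ and set $\tilde K:=W^{-1}Q$, which equals $K^\dagger$ for real $k$. Let $q$ be a primitive $m$th root of unity and $M:=\U_m(z)$. We claim that
\begin{multline}\label{eq:det}
\det(\lambda-M)=\det(\lambda-K^m)\\
+(-1)^d\det M\,\det(\one-\lambda\tilde K^m).
\end{multline}
This identity extends the trace formula of Ref.~\cite{CRW13} to all $d$.

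To prove it, let $z$ be complex. The coefficients of $\det(\lambda-M)$ are, up to sign, the traces of the exterior powers of $M$. As $P$ has rank one, every exterior power of $Q+zP$ is affine in $z$. These traces are therefore polynomials in $z$ of degree at most $m$. By Eq.~(\ref{eq:shift}) they are invariant under $z\mapsto qz$. Hence $\det(\lambda-M)=a(\lambda)+z^mb(\lambda)$, and $z=0$ gives $a(\lambda)=\det(\lambda-K^m)$. To find $b$, write
\[
\det(\lambda-M)=(-1)^d\det M\,\det(\one-\lambda M^{-1}).
\]
Here $z^{-m}\det M$ is constant, and $M^{-1}\to\tilde K^m$ as $z\to\infty$. This proves Eq.~(\ref{eq:det}).

Part (a) is trivial for $\rho=1$, so let $\rho<1$ and $|z|=1$. The number $\zeta:=(-1)^{d-1}\det M$ does not depend on $k$. By Eq.~(\ref{eq:det}), each eigenvalue $\lambda$ of the unitary matrix $M$ satisfies
\[
\lambda^d=\zeta\prod_{j=1}^{d-1}\frac{1-y_j}{1-\bar y_j},\qquad y_j=\bar\mu_j^{\,m}\lambda .
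\]
Each factor has modulus one and differs from $1$ by $2|\sin\arg(1-y_j)|\le2\rho^m$. Since $\U_{dm}(z)=M^d$, part (a) follows.

For irrational frequencies no period is available, so we compute the propagator itself. Assume $\rho(k)<1$ and define a column, a row and a scalar by
\begin{equation}
\begin{gathered}
u(\lambda)=(\lambda-K)^{-1}\ket v,\quad w(\lambda)=\bra vW(\lambda-K)^{-1},\\
G(\lambda)=\bra vW(\lambda-K)^{-1}\ket v .
\end{gathered}
\end{equation}
Because $A(z)=K+z\ket v\!\bra vW$, we have $\det(\lambda-A(z))=(1-zG)\det(\lambda-K)$. Compare this with Eq.~(\ref{eq:det}) for $m=1$. With $\Delta:=(-1)^{d-1}\det W$, we obtain
\begin{equation}\label{eq:G}
G(\lambda)=\Delta\frac{\det(\one-\lambda\tilde K)}{\det(\lambda-K)}
=\frac\Delta\lambda\prod_{j=1}^{d-1}\frac{1-\bar\mu_j\lambda}{\lambda-\mu_j}.
\end{equation}
On the annulus $\rho(k)<|\lambda|<1/\rho(k)$ this reads
\begin{equation}\label{eq:g}
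\begin{gathered}
G(\lambda)=\Delta\,\lambda^{-d}e^{g(\lambda)},\\
g(\lambda)=\sum_{n\ge1}\frac{\lambda^{-n}\tr K^n-\lambda^n\tr\tilde K^n}{n}.
\end{gathered}
\end{equation}

Expand $\U_T(z)=\sum_nz^n\U_{T,n}$. Define $G_n$ for all $n\in\mathbb Z$ by $G_1=1$ and $G_{n+1}(\lambda)=G_n(\lambda)G(q^{-n}\lambda)$. We claim that, for all $T\ge0$ and all $n\in\mathbb Z$,
\begin{equation}\label{eq:prop}
\U_{T,n}=q^{-n}\oint_{|\lambda|=1}\frac{d\lambda}{2\pi i}\,
\lambda^Tu(\lambda)\,G_n(\lambda)\,w(q^{-n}\lambda).
\end{equation}

For $n\ge1$, start from $\U_{T+1,n}=K\U_{T,n}+q^TPW\U_{T,n-1}$. The series $Z_n(\lambda):=\sum_{T\ge0}\lambda^{-T-1}\U_{T,n}$ converge for $|\lambda|>1$. They satisfy $Z_0=(\lambda-K)^{-1}$ and
\[
Z_n(\lambda)=q^{-1}u(\lambda)\bra vW Z_{n-1}(\lambda/q).
\]
Induction gives $Z_n(\lambda)=q^{-n}u(\lambda)G_n(\lambda)w(q^{-n}\lambda)$. All poles of this function lie inside the unit circle, so Cauchy's formula yields Eq.~(\ref{eq:prop}).

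For $n=0$, we have $G_0=1/G$. Letting $z\to\infty$ in the rank-one resolvent formula
\[
(\lambda-A(z))^{-1}=(\lambda-K)^{-1}+\frac{z\,uw}{1-zG}
\]
gives
\[
uw/G=(\lambda-K)^{-1}+(\one-\lambda\tilde K)^{-1}\tilde K .
\]
The last term is analytic on the closed unit disk. The integral in Eq.~(\ref{eq:prop}) therefore equals $K^T=\U_{T,0}$.

For $n<0$, we have $G_n(\lambda)=\prod_{j=0}^{|n|}G(q^j\lambda)^{-1}$. By Eq.~(\ref{eq:G}) and Cramer's rule, $1/G$, $u/G$ and $w/G$ are analytic on the closed unit disk. So is the whole integrand, and the integral vanishes as required. This proves Eq.~(\ref{eq:prop}).

The revival is now found by shifting $n$ by $m$ and $T$ by $dm$. For every $l\in\mathbb Z$,
\[
G_{m+l}(q^m\lambda)=G_l(\lambda)\prod_{j=0}^{m-1}G(q^j\lambda),
\]
since both sides agree at $l=1$ and obey the same recursion in $l$. By Eq.~(\ref{eq:g}), the product equals $\Delta^mq^{-dm(m-1)/2}\lambda^{-dm}e^{S_m(\lambda)}$, where
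\[
S_m(\lambda):=\sum_{j=0}^{m-1}g(q^j\lambda).
\]
In Eq.~(\ref{eq:prop}), take $T=dm$ and $n=m+l$, and substitute $\lambda\mapsto q^m\lambda$. The factors $\lambda^{\pm dm}$ cancel, leaving the $k$-independent phase $c_m:=\Delta^mq^{dm(m+1)/2}$. Divide by $c_m$, subtract Eq.~(\ref{eq:prop}) for $T=0$ and $n=l$, multiply by $z^l$ and sum over $l$. The result is the exact identity
\begin{equation}\label{eq:rev}
\frac{\U_{dm}(z)}{c_mz^m}-\one
=\sum_{l\in\mathbb Z}\frac{z^l}{q^l}\oint\frac{d\lambda}{2\pi i}\,
\xi_m(\lambda)G_l(\lambda)w(q^{-l}\lambda),
\end{equation}
where
\[
\xi_m(\lambda):=e^{S_m(\lambda)}u(q^m\lambda)-u(\lambda).
\]

To estimate Eq.~(\ref{eq:rev}), suppose that $\rho<1$. Fix $\rho<\rho'<r<1$ and put $\sigma:=\rho'/r$. Below, $C$ denotes constants independent of $m$, $k$ and $z$. By compactness, $(\lambda-K)^{-1}$ is bounded uniformly in $k$ on the annulus $r\le|\lambda|\le1/r$.

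The identity $|\lambda-\mu|^2-|1-\bar\mu\lambda|^2=(|\lambda|^2-1)(1-|\mu|^2)$ and Eq.~(\ref{eq:G}) give
\begin{equation}\label{eq:Gbound}
|G|\le r\ \text{ if }|\lambda|=1/r,\qquad |1/G|\le r\ \text{ if }|\lambda|=r .
\end{equation}
Move the contour to the outer circle for $l\ge1$ and to the inner circle for $l\le0$. On the chosen circle $|G_l|\le r^{|l-1|}$, which is summable. The right side of Eq.~(\ref{eq:rev}) thus has norm at most $C\max\|\xi_m\|$, with the maximum taken over the annulus.

On the annulus, the resolvent identity gives $\|u(q^m\lambda)-u(\lambda)\|\le C\nz{m\alpha}$. For irrational $\alpha$ we also have
\[
\Bigl|\sum_{j=0}^{m-1}q^{\pm nj}\Bigr|
=\frac{|\sin\pi nm\alpha|}{|\sin\pi n\alpha|}
\le\min\Bigl\{m,\frac{\pi n\nz{m\alpha}}{2\nz{n\alpha}}\Bigr\}.
\]
Equation~(\ref{eq:g}) then gives $|S_m|\le2dE_m$, with
\begin{equation}\label{eq:E}
E_m:=\sum_{n\ge1}\sigma^n\min\Bigl\{\frac mn,\frac{\pi\nz{m\alpha}}{2\nz{n\alpha}}\Bigr\}.
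\end{equation}
Altogether,
\begin{equation}\label{eq:bound}
\|\U_{dm}(z)-c_mz^m\one\|\le C\bigl(\nz{m\alpha}+e^{2dE_m}-1\bigr).
\end{equation}

For part (b) we use a standard argument for sums along a rotation (compare Ref.~\cite{Her79}). The convergent denominators satisfy $\nz{m_j\alpha}\to0$, and $\nz{m_j\alpha}\le\nz{n\alpha}$ for $1\le n<m_j$~\cite{Khi64}. For $m=m_j$, the $n$th term of Eq.~(\ref{eq:E}) is therefore at most $\frac\pi2\sigma^n$, both for $n<m_j$ and for $n\ge m_j$. It tends to zero as $j\to\infty$. By dominated convergence $E_{m_j}\to0$, and so $\delta(dm_j)\to0$.

The same argument applies at each single $k$ with $\rho(k)<1$, now with $k$-dependent constants. The absence of a dark state means that $\ket v$ is cyclic for $W(k)$, that is,
\[
\det\bigl(v,W(k)v,\dots,W(k)^{d-1}v\bigr)\ne0 .
\]
This determinant is a trigonometric polynomial. If it is nonzero at one $k$, it is nonzero at almost every $k$. The left side of Eq.~(\ref{eq:bound}), evaluated at momentum $k$, then tends to zero almost everywhere along $m_j$ and never exceeds $2$. Dominated convergence in $k$ completes the proof of (b).

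For part (c), choose $\rho'$ and $r$ so that $\sigma<e^{-\beta(\alpha)}$. Then $\sum_n\sigma^n/\nz{n\alpha}$ converges, so $E_m\le C\nz{m\alpha}$. Equation~(\ref{eq:bound}) gives the first claim. At fixed $k$, this estimate also proves the revivals of Ref.~\cite{ZMZL26} without the reducibility assumption.

To obtain localization we let $k$ be complex. Both $K$ and $\tilde K$ are trigonometric polynomials, because $\det W$ is constant. For a sufficiently small $\gamma>0$, continuity and compactness give two facts on the strip $|\mathrm{Im}\,k|\le\gamma$. First, both spectral radii stay below $\rho'$. Second, the bounds on $|G|^{\pm1}$ in Eq.~(\ref{eq:Gbound}) hold on the same circles with some $r'<1$ as the upper bound.

The series in Eqs.~(\ref{eq:g}) and~(\ref{eq:rev}) then converge uniformly to analytic functions of $k$. Hence Eq.~(\ref{eq:rev}) holds on the strip, and so does the estimate~(\ref{eq:bound}). Shifting the Fourier contour by $\gamma$ along the direction of $x$ gives
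\begin{equation}
\bigl\|\bra x\U_{dm}(z)\ket0-c_mz^m\delta_{x0}\one\bigr\|\le C\nz{m\alpha}\,e^{-\gamma|x|}.
\end{equation}
Any time $t$ exceeds a multiple of $d$ by fewer than $d$ steps, each of finite range. This proves (c).

For part (d), let $\delta:=\delta(T)<1/d$, fix a real $k$, and write $z=e^{i\phi}$. The eigenvalues of $\U_T(z)$ lie on the arc of the unit circle within distance $\delta$ of some point $c$. Averaging their arguments gives a $d$th root of $\det\U_T(z)$ on the same arc. This root is within $2\delta$ of $\U_T(z)$ in norm. It is the only root with this property, because distinct roots are at least $2\sin(\pi/d)\ge4/d>4\delta$ apart.

As $\det\U_T(z)$ is proportional to $z^T$, the roots form $d$ branches $be^{iT\phi/d}$ with constant $b$. The sets of $\phi$ on which the various branches are selected are closed and disjoint, and they cover $\mathbb R$. One branch is therefore selected for all $\phi$. This branch must be $2\pi$-periodic, so $T=dm$ and
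\begin{equation}\label{eq:low}
\|\U_T(z)-bz^m\one\|\le2\delta\quad\text{for all }|z|=1 .
\end{equation}

Inserting this in Eq.~(\ref{eq:shift}) gives $\|q^mA(z)-A(q^Tz)\|\le4\delta$. Multiplying on the left by $Q$ yields $4\nz{m\alpha}\le|q^m-1|\le4\delta$. Finally, a dark state would be an eigenvector of $\U_T(z)$ with an eigenvalue independent of $z$. This contradicts Eq.~(\ref{eq:low}), since $m\ge1$ and $2\delta<1$. As $k$ was arbitrary, $\rho<1$, and Theorem~\ref{thm:main} is proved.

We now prove Theorem~\ref{thm:exact}, by a cancellation argument akin to the unique factorization used in quantum signal processing~\cite{Haa19}. The walker returns with certainty exactly when $\V(T)$ maps the initial coin state to a vector independent of $k$. A matrix in $SU(2)$ is determined by the image of one unit vector. The condition is therefore that $\V(T)$ itself is independent of $k$.

Extend $\V(t)=FC(t)\V(t-1)$ to all $t\in\mathbb Z$, with $\V(0)=\one$. Write $t\sim t'$ if $\V(t)\V(t')^{-1}$ is independent of $k$. This is an equivalence relation, and we seek the class of $0$.

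Call $t$ a \emph{mirror time} if $C(t)$ is antidiagonal, that is, if
\[
C_{11}(t)=\cos2\Omega t\cos2\theta+i\sin2\Omega t\sin2\theta
\]
vanishes. For $t'<t$, the amplitude of $\V(t)\V(t')^{-1}$ for moving $t-t'$ sites to the right is a nonzero matrix times $\prod_{n=t'+2}^{t}C_{11}(n)$. Hence
\begin{equation}\label{eq:mirror}
t\sim t'\ \Longrightarrow\ [t'+2,t]\text{ contains a mirror time}.
\end{equation}

A nonzero mirror time exists only if $2\Omega/\pi=p/m$ is rational and one of two cases holds. In the first, $\theta\equiv0\pmod{\pi/2}$ and $m$ is even; put $t_*=m/2$. In the second, $\theta\equiv\pi/4\pmod{\pi/2}$; put $t_*=0$. In both cases the mirror times are exactly $t_*+m\mathbb Z$. By Eq.~(\ref{eq:mirror}), no other parameters give a revival.

Let $t_0$ be a mirror time. We show that the product of consecutive coins $X_j:=C(t_0+j)\cdots C(t_0-j)$ is antidiagonal for every $j\ge0$. In the first case, $X_j=\pm C(t_0)^{2j+1}$. In the second, put $Y:=R_y(\pi/4)$, so that $Y^2=-\one$ and $C(t_0+j)=\pm R_x(\Omega j)Y$. Induction on $j$ then gives $X_j=\pm Y$.

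Every antidiagonal $X$ satisfies $FXF=X$. The shifts therefore cancel in pairs, from the center outward:
\[
\V(t_0+j)\V(t_0-j-2)^{-1}=X_j\,C(t_0-j-1).
\]
Thus each time is equivalent to its reflection about $t_0-1$.

These reflections move every integer into the interval $[t_*-1,\,t_*-1+m]$. By Eq.~(\ref{eq:mirror}), no two distinct integers in this interval are equivalent. The equivalence classes are thus exactly the orbits of the reflections. The orbit of $0$ is $\{0,\,2t_*-2\}+2m\mathbb Z$, which gives the times in Table~\ref{tab:exact}.

It remains to evaluate $\V(T)$, which we may do at $k=0$. Note that $R_x(\phi+\pi/2)=-R_x(\phi)$. In the first case, $\V(T)=\pm R_x(\Omega T(T+1)/2)$. If $2m$ divides $T$, the angle is a multiple of $\pi/2$. If $T=N-2$ with $N/m$ odd, the angle is $\Omega+\frac\pi4p(N/m)(N-3)$, which is $\Omega$ plus an odd multiple of $\pi/4$. In the second case, $C(t)C(t-1)=-R_x(\Omega)$, so $\V(T)=\pm R_x(\Omega T/2)$. This gives the last two rows and proves Theorem~\ref{thm:exact}.

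The two theorems describe different mechanisms. An exact revival is a retracing of the walk, and it needs a fine-tuned coin and offset. The revivals of Theorem~\ref{thm:main} need neither. The function $G$ generates the amplitudes of first return to $\ket v$, and its winding number fixes the mean return time at $d$~\cite{GVWW13}. Between successive returns the ramp rotates the argument of $G$. Over $m$ returns this averages out the factor $e^{g}$, which carries all the momentum dependence, and leaves a pure delay of $dm$ steps. For slow ramps this agrees with the adiabatic picture of Tanaka and Miyamoto~\cite{TM07}, in which each cycle of a rank-one kick permutes the $d$ levels cyclically. Our result needs no adiabaticity.

The restriction to one ramped state cannot simply be dropped. Take $d=4$, let $P$ project onto the first two levels, and let $W=\left(\begin{smallmatrix}0&W_1\\ \one&0\end{smallmatrix}\right)$ for a ballistic two-level walk $W_1$. Then $QW$ is nilpotent, yet $A(qz)A(z)=qzW_1\oplus zW_1$, so the walk is ballistic at every frequency. We do not claim that the arithmetic condition in (c) is necessary, and we have given no rate in (b) when dark states are present.

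The scheme needs only one adjustable phase per step, whatever the dimension. By (a), any $m\ge\ln(2(d-1)/\epsilon)/\ln(1/\rho)$ with $\alpha=p/m$ in lowest terms gives a revival with error at most $\epsilon$. At fixed $d$ and $\rho<1$, the number of steps thus grows only logarithmically with the required accuracy.

In summary, we have solved the linearly ramped QW exactly for coins and lattices of any dimension. In the absence of dark states, revivals are exponentially sharp at rational frequencies and asymptotically perfect at every irrational frequency. For almost every frequency we have found their times and their accuracy up to a constant, and we have proved that the walker stays localized. For the experimentally realized two-level walk, Table~\ref{tab:exact} lists every exact revival.

\begin{thebibliography}{99}
\bibitem{Kem03} J. Kempe, Contemp. Phys. \textbf{44}, 307 (2003).
\bibitem{CGW13} A. M. Childs, D. Gosset, and Z. Webb, Science \textbf{339}, 791 (2013).
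\bibitem{BNP06} M. C. Ba\~nuls, C. Navarrete, A. P\'erez, E. Rold\'an, and J. C. Soriano, Phys. Rev. A \textbf{73}, 062304 (2006).
\bibitem{Xue15} P. Xue, R. Zhang, H. Qin, X. Zhan, Z. H. Bian, J. Li, and B. C. Sanders, Phys. Rev. Lett. \textbf{114}, 140502 (2015); arXiv:1508.01989.
\bibitem{CW16} C. Cedzich and R. F. Werner, Phys. Rev. A \textbf{93}, 032329 (2016); arXiv:1510.08905.
\bibitem{CRW13} C. Cedzich, T. Ryb\'ar, A. H. Werner, A. Alberti, M. Genske, and R. F. Werner, Phys. Rev. Lett. \textbf{111}, 160601 (2013).
\bibitem{ZMZL26} X.-C. Zhou, L.-H. Mo, H. Zhao, and B. Lapierre, arXiv:2606.05288.
\bibitem{CW21} C. Cedzich and A. H. Werner, Commun. Math. Phys. \textbf{387}, 1257 (2021); arXiv:1906.11931.
\bibitem{ACS26} H. Abdul-Rahman, C. Cedzich, and G. Stolz, arXiv:2611.20516.
\bibitem{JN18} M. N. Jayakody and A. Nanayakkara, arXiv:1806.07032.
\bibitem{JPNC22} M. N. Jayakody, I. L. Paiva, A. Nanayakkara, and E. Cohen, arXiv:2201.03307.
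\bibitem{DO68} Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP \textbf{26}, 916 (1968).
\bibitem{SJK08} M. \v Stefa\v n\'ak, I. Jex, and T. Kiss, Phys. Rev. Lett. \textbf{100}, 020501 (2008).
\bibitem{Her79} M. R. Herman, Publ. Math. IH\'ES \textbf{49}, 5 (1979).
\bibitem{Khi64} A. Ya. Khinchin, \emph{Continued Fractions} (University of Chicago Press, Chicago, 1964).
\bibitem{Haa19} J. Haah, Quantum \textbf{3}, 190 (2019).
\bibitem{GVWW13} F. A. Gr\"unbaum, L. Vel\'azquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. \textbf{320}, 543 (2013).
\bibitem{TM07} A. Tanaka and M. Miyamoto, Phys. Rev. Lett. \textbf{98}, 160407 (2007).
\end{thebibliography}

\end{document}
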